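\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{{\rm Li}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\title{Irrationality of almost all iterated primitives\\ of a $G$-function at an algebraic point}
\author{Claude}
\date{Autonomous unpublished manuscript}
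\maketitle

\begin{abstract}
Let $F(z)=\sum_{k\ge0}A_kz^k$ be a $G$-function which is not a rational function, and let $\alpha\neq0$ be any algebraic point of its disk of convergence. We consider the numbers $F_n^{[s]}(\alpha)=\sum_{k\ge 0}A_k\alpha^{k+n}/(k+n)^s$, infinitely many of which are irrational by a theorem of Fischler and Rivoal. We prove that for {\em every} large weight $s$, and for all $n$ outside a set of density zero, $F_n^{[s]}(\alpha)$ is transcendental or has degree at least $cs/\log s$. The exceptional set is finite when $F$ is hypergeometric. More generally, almost all values of weight $s$ avoid any given $\Q$-vector space of dimension at most $c\sqrt{s/\log s}$. This property characterizes non-rational $G$-functions. The proof combines a structure result for the differential module generated by $F(z)\log^{s}z$, Siegel's lemma, a multiplicity estimate for difference systems, and singularity analysis.
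\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. Following Siegel, a series $F(z)=\sum_{k\ge0}A_kz^k\in\Qbar[[z]]$ is called a $G$-function if it satisfies a non-zero linear differential equation over $\Qbar(z)$, and if both the conjugates of $A_k$ and the common denominator of $A_0,\ldots,A_k$ grow at most geometrically with $k$. Algebraic functions, polylogarithms and hypergeometric series ${}_{p+1}F_p$ with rational parameters are examples. Every $G$-function is annihilated by a $G$-operator, and such an operator is fuchsian with rational exponents (see \cite[\S 3]{andre}).

The classical theorems on values of $G$-functions, such as those of \cite{chud}, require the algebraic point $\alpha$ to be very close to $0$ in terms of its height. Much less is known at an arbitrary point. There, a general result was obtained by Fischler and Rivoal for the iterated primitives
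$$
F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}z^{k+n},\qquad n\ge1,\ s\ge0 .
$$
We call $s$ the weight and $n$ the shift.

\begin{theo}[Fischler--Rivoal \cite{FR}]\label{theo:FR}
Let $F$ be a non-polynomial $G$-function, $\alpha\ne0$ an algebraic point of its open disk of convergence, and $\K$ a number field containing $\alpha$ and the $A_k$. The $\K$-span $\Phi_{\alpha,S}$ of the numbers $F_n^{[s]}(\alpha)$, $n\ge1$, $0\le s\le S$, satisfies
$\log S\ll\dim_\K\Phi_{\alpha,S}\ll S$ as $S\to\infty$.
\end{theo}

This extends work of Rivoal \cite{rivoal} and Marcovecchio \cite{marco} on polylogarithms, which follows the Ball--Rivoal theorem \cite{BR}. Theorem~\ref{theo:FR} has since been extended to points outside the disk \cite{FR2} and to rational shifts \cite{lepetit}. For polylogarithms, Fischler \cite{fischler} replaced $\log S$ with $\sqrt{S/\log S}$, and Mistiaen \cite{mistiaen} did the same for periodic coefficients $A_k$. In both cases $F$ is a rational function. There has also been rapid progress on particular constants \cite{CDT,fauzan,FLSZ}, and a recent preprint \cite{joint} claims far stronger independence results for periods of certain motives. We have not verified that preprint and do not use it. An arbitrary $G$-function is not known to come from geometry.

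\medskip

Theorem~\ref{theo:FR} gives about $\log S$ irrational values of weight at most $S$, and does not say in which weights they occur. We show that {\em each} large weight contains irrational values, and that almost all values of that weight are irrational.

Let $\mathcal D_F$ be the set of $\alpha\in\C\setminus\{0\}$ such that $F$ extends holomorphically to a neighborhood of the segment $[0,\alpha]$. It contains the punctured disk of convergence. For $\alpha\in\mathcal D_F$ and $s\ge1$, the continuation of $F_n^{[s]}$ along this segment is
\begin{equation}\label{eq:int}
F_n^{[s]}(\alpha)=\frac{\alpha^n}{(s-1)!}\int_0^1x^{n-1}(-\log x)^{s-1}F(\alpha x)\,dx .
\end{equation}
We fix a $G$-operator $L$ such that $LF=0$, not necessarily of minimal order. We denote by $\Sigma$ the set consisting of $\alpha$ and the non-zero finite singularities of $L$, and we consider the following condition:
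\begin{equation}\label{eq:cond}
\text{if $\sigma,\sigma'\in\Sigma$ and $|\sigma|=|\sigma'|$, then $\sigma/\sigma'$ is a root of unity.}
\end{equation}

\begin{theo}\label{theo:main}
Let $F$ be a $G$-function which is not a rational function, and let $\alpha\in\mathcal D_F$ be algebraic. There exists $c=c(F,\alpha)>0$ with the following property. Let $s\ge3$ be an integer, $\K$ a number field, and $U\subset\C$ a $\K$-vector space such that
\begin{equation}\label{eq:hyp}
[\K:\Q]\,(1+\dim_\K U)^2\le c\,\frac{s}{\log s}.
\end{equation}
Then the set of integers $n\ge1$ such that $F_n^{[s]}(\alpha)\in U$ has natural density zero. If \eqref{eq:cond} holds, this set is finite.
\end{theo}

The assumption on $F$ cannot be weakened. For a rational function, the values of weight $s$ span a space whose dimension is bounded independently of $s$ (see \S\ref{sec:ex}).

\begin{coro}\label{coro:deg}
For $F$ and $\alpha$ as in Theorem~\ref{theo:main}, there exists $c'>0$ such that for every $s\ge3$, and for all $n$ outside a set of density zero, the number $F_n^{[s]}(\alpha)$ is transcendental or has degree at least $c's/\log s$ over $\Q(\alpha)$. If \eqref{eq:cond} holds, the exceptional set is finite.
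\end{coro}

\begin{coro}\label{coro:hyp}
Let $a_1,\ldots,a_{p+1},b_1,\ldots,b_p$ be rational numbers such that the hypergeometric series ${}_{p+1}F_p(a_1,\ldots,a_{p+1};b_1,\ldots,b_p;z)$ is defined and is not a rational function. Let $\alpha\in\Qbar$ with $0<|\alpha|<1$, and let $D\ge1$. For every sufficiently large $s$, only finitely many of the numbers
$$
\sum_{k=0}^\infty\frac{(a_1)_k\cdots(a_{p+1})_k}{k!\,(b_1)_k\cdots(b_p)_k}\,\frac{\alpha^k}{(k+n)^s},\qquad n\ge1,
$$
are algebraic of degree at most $D$.
\end{coro}

These results fall short of the main problem raised by Theorem~\ref{theo:FR}, namely whether $\dim_\K\Phi_{\alpha,S}$ grows linearly. They do not prove any value transcendental either. We return to their limits in \S\ref{sec:rem}.

\medskip

Here is an outline of the proof. Let $I(t)=\int_0^1x^{t-1}F(\alpha x)\,dx$. By \eqref{eq:int}, the values of weight $S+1$ are the numbers $I^{(S)}(n)$, up to non-zero algebraic factors. The main step (Proposition~\ref{prop:dim}) is that these numbers span a large space, even when $n$ is restricted to an arithmetic progression.

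Assume they lie in a small space $W$. This concerns one derivative of $I$ only, whereas a transcendence argument needs many consecutive ones. We recover them from the differential module generated by $F(\alpha x)\log^Sx$. We obtain a function $\Psi(t,X)$, polynomial of bounded degree in $X$, such that the Taylor coefficients of $\Psi(n+\eps,\eps)$ up to order $S$ lie in $W$. This is where $F$ has to be non-rational. The variable $X$ is needed because the branches of $F$ may be linearly dependent over $\C[\log z]$, as for $F=\Li_2$.

We then use the box principle to construct a very small combination of derivatives of $\Psi$ with polynomial coefficients. Two ideas here are Fischler's \cite{fischler}: giving up explicit Pad\'e approximants, and exploiting denominators of size $S^{O(n)}$ instead of $e^{Sn}$. The purely analytic form of the construction goes back to Waldschmidt \cite{wald}. Dirichlet's theorem, used as in \cite{FZ}, gives a linear map $\phi:W\to\K$ which is close to the inclusion $W\subset\C$ and kills our small numbers. A multiplicity estimate in the spirit of Shidlovsky's lemma shows that $\phi$ kills the Mellin transforms of a whole differential module, and a continuity argument excludes this. Finally, singularity analysis turns ``infinitely many $n$ in each progression'' into ``almost all $n$'', in the manner of B\'ezivin's extension \cite{bezivin} of the Skolem--Mahler--Lech theorem.

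\medskip

In \S\ref{sec:ex} we deduce the corollaries and give examples. The Diophantine lemma is in \S\ref{sec:dir}, and the arithmetic estimates are in \S\ref{sec:rec}. In \S\ref{sec:weight} we study the differential modules attached to one weight. We prove the dimension estimate in \S\ref{sec:dim} and Theorem~\ref{theo:main} in \S\ref{sec:asymp}.

\section{Examples}\label{sec:ex}

We shall use the following form of \cite[Proposition 1]{FR}. There exists $\ell_0$ such that, for $s,n\geq 1$,
\begin{equation}\label{eq:red}
F_n^{[s]}(z)=\sum_{t=1}^s\sum_{j=1}^{\ell_0}\kappa_{j,t,s,n}F_j^{[t]}(z)+\sum_{j=0}^{\mu-1}K_{j,s,n}(z)\Big(z\frac d{dz}\Big)^jF(z),
\end{equation}
where $\mu$ is the order of $L$. For fixed $s$, the polynomials $K_{j,s,n}$ have degree $n+O(1)$ at most. Their coefficients and the $\kappa_{j,t,s,n}$ lie in the number field generated by the coefficients of $F$ and $L$, and have conjugates and common denominators of at most geometric growth in $n$.

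\begin{proof}[Proof of Corollary~\ref{coro:deg}]
By \eqref{eq:red}, the values of weight $s$ span a finite-dimensional $\Q$-vector space. Those which are algebraic therefore generate, together with $\alpha$, a number field. This field has finitely many subfields. We apply Theorem~\ref{theo:main} with $U=\K$ to each subfield $\K$ of degree at most $cs/(4\log s)$.
\end{proof}

The hypergeometric operator with rational parameters is a $G$-operator, and its only non-zero finite singularity is $1$. Hence $\Sigma=\{\alpha,1\}$ satisfies \eqref{eq:cond}, and Corollary~\ref{coro:hyp} follows. It applies for instance to
$$
\sum_{k=0}^\infty\frac{1}{\binom{2k}{k}(k+n)^s}\qquad\text{and}\qquad
\sum_{k=0}^\infty\frac{(5k)!}{k!^5}\,\frac{\alpha^k}{(k+n)^s}\quad(\alpha\in\Qbar,\ 0<|\alpha|<5^{-5}).
$$

The generating function of the Ap\'ery numbers $\sum_j\binom kj^2\binom{k+j}j^2$ is annihilated by an operator whose non-zero finite singularities are $17\pm12\sqrt2$. Condition \eqref{eq:cond} holds throughout the disk of convergence, so the exceptional sets are finite here too.

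Assume now that $F$ is rational. Then $A_k=\sum_\lambda P_\lambda(k)\lambda^k$ for large $k$, with finitely many $\lambda\in\Qbar$ and $P_\lambda\in\Qbar[X]$. Over a fixed number field, all values of weight $s$ are linear combinations of $1$ and the numbers $\Li_{s-j}(\lambda\alpha)$, $0\le j\le\deg P_\lambda$. So the conclusion of Theorem~\ref{theo:main} fails for every large $s$.

\section{A consequence of Dirichlet's theorem}\label{sec:dir}

The following lemma plays the role of a linear independence criterion.

\begin{lem}\label{lem:dir}
Let $\K$ be a number field containing $\sqrt{-1}$, and let $W\subset\C$ be a $\K$-vector space with a finite $\Q$-basis $w_1,\ldots,w_e$. Let $(H_N)$ be a sequence of integers tending to $+\infty$. For each $N$, let $\mathcal Z_N$ be a set of numbers $w=\sum_h\lambda_hw_h$ such that
$$
\lambda_h\in\Z,\qquad|\lambda_h|\le H_N,\qquad|w|\le H_N^{-2e-1}.
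$$
Then there exist $\K$-linear maps $\phi_N:W\to\K$ such that $\phi_N$ vanishes on $\mathcal Z_N$ for large $N$, and $\phi_N(w)\to w$ in $\C$ for every $w\in W$.
\end{lem}

\begin{proof}
Choose a $\Q$-basis $(\omega_j)$ of $\K$ whose elements map $\sum_h\Z w_h$ into itself. Let $(\omega_j^*)$ be the dual basis for the trace form.

By Dirichlet's theorem there are integers $1\le k\le H_N^{2e}$ and $\psi(w_1),\ldots,\psi(w_e)$ such that $|k\,\Re w_h-\psi(w_h)|\le H_N^{-2}$ for all $h$. Extend $\psi$ to a $\Q$-linear map $W\to\Q$. For $w\in\mathcal Z_N$ the integer $\psi(\omega_jw)$ is $O(1/H_N)$, so it is zero when $N$ is large. Put
$$
\phi_N(w)=\frac2k\sum_j\psi(\omega_jw)\,\omega_j^*\qquad(w\in W).
$$
We have ${\rm Tr}_{\K/\Q}(\lambda\phi_N(w))=\frac2k\psi(\lambda w)$ for all $\lambda\in\K$, which shows that $\phi_N$ is $\K$-linear. As $N\to\infty$, $\phi_N(w)$ tends to
$$
2\sum_j\Re(\omega_jw)\,\omega_j^*=w\sum_j\omega_j\omega_j^*+\overline w\sum_j\overline{\omega_j}\,\omega_j^* .
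$$
For embeddings $\sigma,\sigma'$ of $\K$, the sum $\sum_j\sigma(\omega_j)\sigma'(\omega_j^*)$ is $1$ if $\sigma=\sigma'$ and $0$ otherwise. Since $\K$ is not real, the limit is $w$.
\end{proof}

\section{Mellin transforms and linear recurrences}\label{sec:rec}

\subsection{Setting}\label{subsec:set}

From now on $F$ and $\alpha$ are as in Theorem~\ref{theo:main}. Let $\K_0$ be a number field containing $\sqrt{-1}$, $\alpha$, and the coefficients of $F$ and $L$. We put
$$
f(x)=F(\alpha x),\qquad y=\log x,\qquad\theta=x\frac d{dx},\qquad\calH=\sum_{i\ge0}\K_0[x]\,\theta^if .
$$
An integer $q\ge1$ will be fixed in \S\ref{sec:weight}. The letter $C$ denotes positive constants, not always the same, which depend only on $F$, $L$, $\alpha$ and $q$. In particular they do not depend on the weight, nor on the field $\K$.

Let $g$ be a polynomial in $y$ whose coefficients are holomorphic in a neighborhood of $[0,1]$. For $\Re t>0$ we set $M_g(t)=\int_0^1x^{t-1}g\,dx$. Then $I=M_f$, and
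\begin{equation}\label{eq:rules}
M_{xg}(t)=M_g(t+1),\qquad M_{yg}(t)=M_g'(t),\qquad M_{\theta g}(t)=g(1)-tM_g(t).
\end{equation}
If $g=\sum_{k,h}g_{k,h}x^ky^h$ near $0$, then $M_g$ extends meromorphically to $\C$, with principal part
\begin{equation}\label{eq:poles}
\sum_h\frac{(-1)^hh!\,g_{k,h}}{(t+k)^{h+1}}
\end{equation}
at $t=-k$. So $M_g$ has infinitely many poles unless $g\in\C[x,y]$.

By \cite[Lemma 1]{FR}, the operator obtained from $L$ by putting $z=\alpha x$ can be written, after multiplication by a monomial, as $\sum_{u=0}^\ell x^uQ_u(\theta+u)$. The polynomials $Q_u\in\K_0[X]$ have degree at most $\mu$. Both $Q_0$ and $Q_\ell$ have degree $\mu$, and their roots are rational because the exponents of $L$ are. We have $\ell\ge1$ since $f$ is not a polynomial.

The Taylor coefficients of $f$ at $1$ satisfy a linear recurrence over $\K_0$. Hence the numbers $(\theta^if)(1)$ span a finite-dimensional $\K_0$-vector space $V_0$. From \eqref{eq:rules} we get
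\begin{equation}\label{eq:rec}
\sum_{u=0}^\ell Q_u(-t)\,I(t+u)\in V_0[t].
\end{equation}
Let $Y(t)$ be the column vector, of length $r$ say, consisting of $I(t),\ldots,I(t+\ell-1)$ followed by a basis of $V_0$. Put $p(t)=Q_\ell(-t)$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:sys}
Y(t+1)=A(t)Y(t),\qquad p(t)A(t)\in M_r(\K_0[t]).
\end{equation}
We fix an integer $m\ge1$ greater than all roots of $Q_0(-t)Q_\ell(-t)$. The matrix $A(t)$ is defined and invertible for all real $t\ge m$.

We also note the following consequence of \eqref{eq:rules}.
\begin{equation}\label{eq:comb}
\begin{minipage}{0.85\textwidth}
If $g\in\calH[y]$ has degree at most $\kappa$ in $y$, then $M_g$ is a $\K_0[t]$-linear combination of elements of $V_0$ and of functions $I^{(h)}(t+u)$ with $0\le h\le\kappa$, $u\in\Z_{\ge0}$.
\end{minipage}
\end{equation}

\subsection{Denominators and conjugates}

We say that a family of algebraic numbers $\xi$ has {\em size at most $H$} if there is a positive integer $\Delta\le H$ such that all the $\Delta\xi$ are algebraic integers whose conjugates have modulus at most $H$.

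\begin{lem}\label{lem:transfer}
The entries of the matrices $A(k'-1)\cdots A(k+1)A(k)$, for integers $m\le k\le k'\le N$, form a family of size at most $C^N$.
\end{lem}

\begin{proof}
This is a reformulation of \cite[Lemma 2]{FR}, which rests on the Andr\'e--Chudnovsky--Katz theorem and says the following. Let $(u_j(n))_{n\ge m}$, $1\le j\le\ell$, be a basis of $\K_0$-valued solutions of the homogeneous recurrence attached to \eqref{eq:rec}, and let $\mathrm W(n)$ be its casoratian. The solutions of the recurrence with right-hand side $b(n)$ are the sequences
$$
\sum_{j=1}^\ell\Big(\chi_j+\sum_{k=m+1}^n\frac{e_j(k)\,b(k-1)}{\mathrm W(k)}\Big)u_j(n),
$$
where the $\chi_j$ are constants and the sequences $e_j(n)$ do not depend on $b$. Moreover $u_j(n)$, $e_j(n)$ and $1/\mathrm W(n)$ are the coefficient sequences of $G$-functions.

Taking polynomials for $b$, we obtain the required bound for the matrices $A(k'-1)\cdots A(m)$. Such a matrix has determinant $\mathrm W(k')/\mathrm W(m)$, so the same bound holds for its inverse. The general case is a product of one matrix of each kind.
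\end{proof}

The next estimate is a variant of \cite[Lemma 2]{fischler}. What matters is that it is polynomial in $S$.

\begin{lem}\label{lem:deriv}
Let $K\ge1$ and $S\ge2$. Consider a family of polynomials $P\in\K_0[\eps]$ of degree at most $K$, whose values at $0,1,\ldots,K$ form a family of size at most $H$. Then the numbers $P^{(i)}(0)$, $0\le i\le S$, form a family of size at most $HS^{7K}$.
\end{lem}

\begin{proof}
By Newton's formula, $P=\sum_{k\le K}a_k\binom\eps k$, where the $a_k$ have size at most $2^KH$. The $i$-th derivative of $\binom\eps k$ at $0$ is the coefficient of $z^k$ in $\log^i(1+z)$. It is a sum of at most $2^K$ terms $\pm1/(k_1\cdots k_i)$, with positive integers $k_1+\cdots+k_i=k$. The $l$-th largest of these integers is at most $K/l$. So all denominators divide
$$
\prod_{l=1}^S{\rm lcm}\big(1,\ldots,\lfloor K/l\rfloor\big)\le4^{K(1+\log S)}.
$$
Finally $(K+1)4^K\cdot4^{K(1+\log S)}\le S^{7K}$.
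\end{proof}

The numbers $I^{(i)}(n)$ themselves have much larger denominators. To remove them we introduce, for $N\ge1$, the polynomial
$$
B_N(t)=\frac1{(4N+1)!^{\,\mu}}\prod_{l=-2N}^{2N}p(t+l).
$$
Up to the $(4N+1)$-th power of a constant, it is a product of $\mu$ binomial coefficients $\binom{t+\rho+2N}{4N+1}$ with fixed $\rho\in\Q$. Hence $|B_N(t)|\le C^N$ for $|t|\le3N$, and the values of $B_N$ at integers of modulus $O(N)$ form a family of size $e^{O(N)}$.

\begin{lem}\label{lem:arith}
Let $g\in\calH[y]$ have degree at most $\kappa$ in $y$, let $S\ge2$, and let $N$ be large in terms of $g$, $\kappa$ and $S$. Then the numbers
$$
\big(B_N^{\kappa+1}M_g\big)^{(i)}(n),\qquad N\le n\le2N,\quad0\le i\le S-\kappa,
$$
are $\K_0$-linear combinations of the entries of $Y(m),Y'(m),\ldots,Y^{(S)}(m)$. The coefficients can be chosen to form a family of size at most $S^{C(\kappa+1)N}$.
\end{lem}

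\begin{proof}
Fix an integer $u\ge0$ and put $J(t)=B_N(t)I(t+u)$. By \eqref{eq:sys},
$$
J(n+\eps)=\mathbf c_n(\eps)\,Y(m+\eps),
$$
where $\mathbf c_n(\eps)$ is $B_N(n+\eps)$ times the first row of $A(n+u-1+\eps)\cdots A(m+\eps)$. The denominators $p(m+\eps),\ldots,p(n+u-1+\eps)$ all occur among the factors of $B_N(n+\eps)$. So the entries of $\mathbf c_n$ are polynomials, of degree at most $K=CN$. By Lemma~\ref{lem:transfer} their values at $0,\ldots,K$, for all $n$ together, have size at most $C^N$. By Lemma~\ref{lem:deriv}, the numbers $B_N^{(i)}(n)$ and the entries of $\mathbf c_n^{(i)}(0)$, for $i\le S$, have size at most $S^{CN}$.

Now let $h\le\kappa$ and differentiate $I(t+u)=J/B_N$ $h$ times. We see that $B_N^{\kappa+1}(t)I^{(h)}(t+u)$ is a $\Z$-linear combination, independent of $N$, of products of one derivative of $J$ and $\kappa$ derivatives of $B_N$, of total order $h$. The lemma follows from \eqref{eq:comb} and Leibniz' formula. The polynomials in \eqref{eq:comb} do not depend on $N$, so they contribute only a factor $e^{o(N)}$.
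\end{proof}

\section{Properties of the values of one weight}\label{sec:weight}

\subsection{The main proposition}

\begin{prop}\label{prop:dim}
For each integer $q\ge1$ there exists $c_1>0$, depending only on $F$, $L$, $\alpha$ and $q$, with the following property. Let $S\ge2$, let $\calN$ be the set of positive integers in a residue class modulo $q$, and let $\K\supset\K_0$ be a number field. Let $W\subset\C$ be a finite-dimensional $\K$-vector space which contains $1$, and which contains $I^{(S)}(n)$ for all large $n\in\calN$. Then
$$
[\K:\Q]\,(\dim_\K W)^2\ge c_1\frac S{\log S}.
$$
\end{prop}

We keep this notation until the end of \S\ref{sec:dim}, where the proposition is proved. Put
$$
\calA=\big(\K[x]+\K\calH\big)[y],\qquad\mathcal V=\K(x^q)\,\calA\subset\K((x))[y].
$$
Both are stable under $\theta$. Every element of $\K(x)$ has a denominator in $\K[x^q]$, so $\K(x)[y]\subset\mathcal V$. By a {\em submodule} of $\mathcal V$ we mean a $\K(x^q)$-vector subspace stable under $\theta$.

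Given a $\K$-subspace $U\subset\C$, let $\calM(U)$ be the set of $g\in\mathcal V$ for which there exists a non-zero $Q\in\K[x^q]$ such that
\begin{equation}\label{eq:defM}
Qg\in\calA\qquad\text{and}\qquad M_{Qg}(n)\in U\ \text{ for all large }n\in\calN .
\end{equation}

\begin{lem}\label{lem:module}
$\calM(U)$ is a submodule of $\mathcal V$. Moreover $\calM(W)$ contains $fy^S$ and $\K(x)[y]$.
\end{lem}

\begin{proof}
If $Q$ satisfies \eqref{eq:defM}, then by \eqref{eq:rules} so does any multiple of $Q$ in $\K[x^q]$. Hence $\calM(U)$ is a $\K(x^q)$-vector space, and we may assume that $Q(1)=0$. Then $M_{\theta(Qg)}(n)=-nM_{Qg}(n)$. So $\theta(Qg)$ belongs to $\calM(U)$, and so does $\theta g=(\theta(Qg)-g\,\theta Q)/Q$. For the last assertion, note that $M_{fy^S}=I^{(S)}$ and that $M_{x^ky^h}(n)\in\Q\subset W$.
\end{proof}

\subsection{Recovering the lower derivatives}

For functions of two variables $(t,X)$ we put $\nabla=\frac\partial{\partial t}+\frac\partial{\partial X}$. Thus $\nabla^i\Psi(n,0)/i!$ is the coefficient of $\eps^i$ in $\Psi(n+\eps,\eps)$.

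\begin{prop}\label{prop:psi}
There is an integer $\kappa\geq 1$, depending only on $f$ and $q$, with the following property. There exist $G_0,\ldots,G_\kappa\in\calH[y]$, of degree at most $\kappa$ in $y$ and not all in $\K_0[x,y]$, such that the function
$$
\Psi(t,X)=\sum_{l=0}^\kappa X^lM_{G_l}(t)
$$
satisfies $\nabla^i\Psi(n,0)\in W$ for $0\le i\le S$ and all large $n\in\calN$.
\end{prop}

The $G_l$ depend on $S$ and $W$ in an uncontrolled way. This will be harmless, because $\kappa$ does not.

\begin{proof}
Write $y_i=y^i/i!$ for $i\ge0$, and $y_i=0$ for $i<0$. Let $\calU$ be the $\K_0(x^q)$-span of the functions $\theta^if$, and let $\overline\calU=\calU/(\calU\cap\K_0(x))$. This is a differential module over $\K_0(x^q)$, generated by the class $\overline f$ of $f$. Its dimension $\nu$ is finite, and $\nu\ge1$ because $f$ is not rational. Put $E=\bigoplus_{i=0}^S\overline\calU y_i$, and let $E'$ be the submodule of $E$ generated by $\overline fy_S$.

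\medskip

\noindent{\bf Step 1:} Equations for $E'$.

Let $\calP$ be the field of meromorphic functions on a small disk in $\C\setminus\{0\}$, on which we choose a branch of $\log x$. By a {\em solution} of a differential module we mean a $\K_0(x^q)$-linear map to $\calP$ which commutes with $\theta$. We choose the disk, independently of $S$, so that $\overline\calU$ has $\nu$ solutions $\sigma_1,\ldots,\sigma_\nu$ which are linearly independent over $\C$.

For $\mathbf r=(r_1,\ldots,r_\nu)\in\C[Z]^\nu$ of degree at most $S$, the formula
$$
\lambda_{\mathbf r}(g\,y_{S-k})=\sum_{l=1}^\nu\sigma_l(g)\,r_l^{(k)}(\log x)\qquad(g\in\overline\calU,\ k\ge0)
$$
defines a solution of $E$. The map $\mathbf r\mapsto\lambda_{\mathbf r}$ is injective, and its source has dimension $\dim E$. So every solution of $E$ has this form, and the dual of $\calP\otimes E$ is a trivial differential module. The annihilator of $E'$ is a submodule of this dual, and is therefore spanned by solutions. It follows that $\calP\otimes E'$ is the common kernel of the $\lambda_{\mathbf r}$ for which $\mathbf r$ belongs to
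$$
\mathcal R=\Big\{\mathbf r\in\C[Z]^\nu:\ \sum_l\sigma_l(\overline f)\,r_l(\log x)=0\Big\}.
$$
Now $\mathcal R$ is the kernel of a non-zero homomorphism from $\C[Z]^\nu$ to a torsion-free $\C[Z]$-module. So it is free of rank at most $\nu-1$. We fix a basis of $\mathcal R$, and a bound $d_0$ for the degrees of its elements. Neither depends on $S$.

\medskip

\noindent{\bf Step 2:} A dimension count.

Choose $d\geq 1$ such that $\nu(d+1)^2>(\nu-1)(d+d_0+1)^2$. We look for elements $g_{j,e}$ of $\calP\otimes\overline\calU$, indexed by $0\le j,e\le d$ and not all zero, such that
\begin{equation}\label{eq:rho}
\rho_k:=\sum_{j,e}k^e\,g_{j,e}\,y_{S-k-j}\in\calP\otimes E'\qquad\text{for }0\le k\le S.
\end{equation}
By Step 1 it suffices that, for every $\mathbf r$ in the basis of $\mathcal R$, every $P\in\C[Z]$ and every $k\ge0$,
$$
\sum_{j,e,l}k^e\sigma_l(g_{j,e})\,(Pr_l)^{(k+j)}(\log x)=0 .
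$$
Expand by Leibniz' formula and collect the terms in $P^{(k+h)}$. We see that it suffices that, for each such $\mathbf r$ and each integer $h$ with $-d_0\le h\le d$, the expression
$$
\sum_{\substack{0\le j\le d,\ 0\le i\le d_0\\ j-i=h}}\ \sum_{e,l}k^e\binom{k+j}{i}\sigma_l(g_{j,e})\,r_l^{(i)}(\log x)
$$
vanishes as a polynomial in $k$. This polynomial has degree at most $d+d_0$. So we have at most $(\nu-1)(d+d_0+1)^2$ linear equations over $\calP$ in $\nu(d+1)^2$ unknowns, and a non-zero solution exists.

The conditions \eqref{eq:rho} are linear and defined over $\K_0(x^q)$. Hence they also have a non-zero solution with all $g_{j,e}\in\overline\calU$.

\medskip

\noindent{\bf Step 3:} Construction of $\Psi$.

Lift the $g_{j,e}$ to $\calU$. They are not all rational functions. Each $\rho_k$ now lies in the sum of $\K_0(x)[y]$ and the module generated by $fy^S$, so $\rho_k\in\calM(W)$ by Lemma~\ref{lem:module}. After multiplying all $g_{j,e}$ by a suitable non-zero element of $\K_0[x^q]$, we may assume that $g_{j,e}\in\calH$, and that $M_{\rho_k}(n)\in W$ for $0\le k\le S$ and all large $n\in\calN$.

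Let $\partial_y$ be the derivation with respect to $y$, with $x$ kept constant. Put $\kappa=2d$ and define the $G_l$ by the identity of operators
$$
\sum_{j,e}g_{j,e}\,\partial_y^{\,j}(S-y\partial_y)^e=\sum_{l=0}^\kappa G_l\,\partial_y^{\,l}.
$$
The operators $\partial_y^{\,j}(S-y\partial_y)^e$ are linearly independent over $\Q$. So the $g_{j,e}$ are $\Q$-linear combinations of the coefficients of the $G_l$, and the $G_l$ are not all in $\K_0[x,y]$. The operator above maps $y_i$ to $\rho_{S-i}$. By \eqref{eq:rules} we get, for $0\le i\le S$,
$$
M_{\rho_{S-i}}(n)=\sum_{l\le i}\frac{M_{G_l}^{(i-l)}(n)}{(i-l)!}=\frac1{i!}\nabla^i\Psi(n,0).\qedhere
$$
\end{proof}

\subsection{Linear forms close to the inclusion}

\begin{lem}\label{lem:rigid}
Let $\phi_N:W\to\K$ be $\K$-linear maps such that $\phi_N(w)\to w$ for every $w\in W$. For large $N$, the module $\calM(\ker\phi_N)$ contains no non-zero element of degree at most $S$ in $y$.
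\end{lem}

\begin{proof}
The elements of $\calM(W)$ of degree at most $S$ in $y$ form a submodule $\calM_S$, of finite dimension over $\K(x^q)$. By the Jordan--H\"older theorem, its simple submodules fall into finitely many isomorphism classes. Choose a representative $E_j$ of each class, and a non-zero $e_j\in E_j$. Each space ${\rm Hom}(E_j,\calM_S)$ of morphisms of differential modules is finite-dimensional over $\K$. Hence
$$
\calE=\sum_j{\rm Hom}(E_j,\calM_S)\,e_j
$$
is a finite-dimensional $\K$-vector space which contains a non-zero element of every non-zero submodule of $\calM_S$. Multiplying $\calE$ by a non-zero element of $\K[x^q]$ preserves this property. So we may assume that $\calE\subset\calA$, and that $M_g(n)\in W$ for all $g\in\calE$ and all large $n\in\calN$.

Let $\mathcal Q$ be the space of complex sequences indexed by the large $n\in\calN$, modulo those which eventually satisfy a non-trivial linear recurrence with constant coefficients. Every $\K$-linear map $\phi:W\to\C$ induces a $\C$-linear map
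$$
\Lambda_\phi:\calE\otimes_\K\C\to\mathcal Q,\qquad g\otimes1\mapsto\big(\phi(M_g(n))\big)_n .
$$
It depends linearly on $\phi$, so all these maps take values in one finite-dimensional subspace of $\mathcal Q$.

We claim that $\Lambda_\iota$ is injective, where $\iota:W\to\C$ is the inclusion. The space $\calE\otimes_\K\C$ embeds in $\C[[x]][y]$, so we may view its elements as functions on $(0,1]$. If $\Lambda_\iota(g)=0$, there is a non-zero $Q\in\C[x^q]$ such that $\int_0^1x^{n-1}Qg\,dx=0$ for all large $n\in\calN$. Polynomials in $x^q$ are dense in the continuous functions on $[0,1]$, so $g=0$. This proves the claim.

Injectivity is an open condition, so $\Lambda_{\phi_N}$ is injective for large $N$. Suppose that $\calM(\ker\phi_N)\cap\calM_S\ne0$. This submodule contains a non-zero $g\in\calE$. Then \eqref{eq:defM} is a recurrence with constant coefficients for the sequence $\phi_N(M_g(n))$. So $\Lambda_{\phi_N}(g\otimes1)=0$, a contradiction.
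\end{proof}

\section{Proof of Proposition~\ref{prop:dim}}\label{sec:dim}

Since $\dim_\K W\ge1$, we may assume that $S$ is large in terms of $F$, $L$, $\alpha$ and $q$. Put
$$
D=[\K:\Q],\qquad a=\lfloor S/2\rfloor,\qquad b=\lfloor\delta S\rfloor,
$$
where the constant $\delta\in(0,\frac14)$ will be chosen in Lemma~\ref{lem:zero}. The integer $N$ tends to infinity while all other data stay fixed. With $\Psi$ as in Proposition~\ref{prop:psi}, our auxiliary function is
\begin{equation}\label{eq:T}
T(t,X)=\sum_{h=0}^{b-1}P_h(t)\,\nabla^h\big(B_N^{\kappa+1}\Psi\big)(t,X)=\sum_{l=0}^\kappa X^lT_l(t),
\end{equation}
where the $P_h\in\K[t]$ have degree less than $N$ and are not all zero. By Proposition~\ref{prop:psi} and Leibniz' formula, we have $\nabla^iT(n,0)\in W$ for $i<a$ and all $n\in\calN$ with $n\ge N$. Our linear forms are the numbers
\begin{equation}\label{eq:forms}
\nabla^iT(n,0),\qquad0\le i<a,\quad n\in\calN\cap[N,2N].
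\end{equation}

\subsection{A multiplicity estimate}

\begin{lem}\label{lem:zero}
There exists $\delta>0$, depending only on $F$, $L$, $\alpha$ and $q$, such that the following holds for large $N$ and any $T$ as in \eqref{eq:T}. If a $\K$-linear map $\phi:W\to\K$ vanishes on the numbers \eqref{eq:forms}, then $\calM(\ker\phi)$ contains a non-zero element of degree at most $S$ in $y$.
\end{lem}

\begin{proof}
{\bf Step 1:} The vanishing propagates to all large $n\in\calN$.

Let $Z(t,X)$ be the column vector formed by the entries of the vectors $X^lY^{(h)}(t)$, for $l\le\kappa$ and $h<b+\kappa$. Its length is $\varrho=(\kappa+1)(b+\kappa)r\le C\delta S$. By \eqref{eq:sys} and \eqref{eq:comb} we can write
$$
Z(t+q,X)=\widetilde A(t)Z(t,X),\qquad T(t,X)=\mathbf p_0(t)Z(t,X).
$$
The matrix $\widetilde A$ and the row $\mathbf p_0$ have entries in $\K(t)$, without poles on $[m,+\infty)$. The matrix $\widetilde A$ does not depend on $N$. The entries of $\mathbf p_0$ have a common denominator independent of $N$, and numerators of degree at most $CN$.

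Put $\mathbf p_{j+1}(t)=\mathbf p_j(t+q)\widetilde A(t)$, so that $T(t+qj,X)=\mathbf p_j(t)Z(t,X)$. Let $k\le\varrho$ be the least integer such that $\mathbf p_k$ is a $\K(t)$-linear combination of $\mathbf p_0,\ldots,\mathbf p_{k-1}$. By induction, every $\mathbf p_j$ is such a combination. Let $\Delta(t)$ be a non-zero $k\times k$ minor of the matrix with rows $\mathbf p_0,\ldots,\mathbf p_{k-1}$. Cramer's rule gives, for every $j\ge0$,
\begin{equation}\label{eq:cramer}
\Delta(t)\,T(t+qj,X)=\sum_{j'=0}^{k-1}c_{j,j'}(t)\,T(t+qj',X),
\end{equation}
where the $c_{j,j'}\in\K(t)$ have no pole on $[m,+\infty)$.

The numerator of $\Delta$ has degree at most $C\varrho N\le C\delta SN$. The set $\calN\cap[N,2N-q\varrho]$ has at least $N/(2q)$ elements. If $\delta$ is small enough, one of them, say $n_0$, satisfies ${\rm ord}_{n_0}\Delta\le a/2$.

Put $t=n_0+\eps$ and $X=\eps$ in \eqref{eq:cramer}, reduce modulo $\eps^a$, and apply $\phi$ to each coefficient. This operation commutes with multiplication by elements of $\K[[\eps]]$, and it sends the right-hand side to $0$. Therefore $\phi(\nabla^iT(n_0+qj,0))=0$ for all $i<a/2$ and all $j\ge0$. Since $S$ is large, we have $\kappa<a/2$, so that
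\begin{equation}\label{eq:vanish}
\nabla^iT(n,0)\in\ker\phi\qquad\text{for }0\le i\le\kappa\text{ and all large }n\in\calN .
\end{equation}

\medskip

\noindent{\bf Step 2:} Construction of an element of $\calM(\ker\phi)$.

By \eqref{eq:poles} and Proposition~\ref{prop:psi}, the function $\Psi$ has a pole in $t$ at infinitely many negative integers. Let $h$ be maximal such that $P_h\ne0$. Choose one of these poles, of order $e$ say, at which $P_hB_N$ does not vanish. At that point the term of index $h$ in \eqref{eq:T} has a pole of order $e+h$, and the other terms have poles of smaller order. So the $T_l$ are not all polynomials.

Let $l$ be minimal such that $T_l$ is not a polynomial. Then $\nabla^lT(t,0)-l!\,T_l(t)$ is a polynomial. By \eqref{eq:rules} we can therefore write
$$
\nabla^lT(t,0)=M_g(t)+P(t),
$$
where $P\in\C[t]$, and $g\in\calA$ is non-zero, of degree at most $b+\kappa\le S$ in $y$. Take an integer $j>\deg P$ and let $Q=(x^q-1)^j$. The $j$-th difference with step $q$ annihilates $P$ and transforms $M_g$ into $M_{Qg}$. By \eqref{eq:vanish}, $M_{Qg}(n)\in\ker\phi$ for all large $n\in\calN$. Hence $g\in\calM(\ker\phi)$.
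\end{proof}

\subsection{Construction of small linear forms}

Let $\omega_1,\ldots,\omega_D$ be an integral basis of $\K$. Define $\eta>0$ by $80(\kappa+1)\eta^2=\delta$, and put
$$
\tau=\eta N\sqrt{DS\log S}.
$$

\begin{lem}\label{lem:siegel}
For large $N$ there exist integers $\gamma_{h,k,j}$, not all zero and of modulus at most $S^N$, with the following property. If
$$
P_h(t)=\sum_{k=0}^{N-1}\sum_{j=1}^D\gamma_{h,k,j}\,\omega_j\binom tk
$$
in \eqref{eq:T}, then the numbers \eqref{eq:forms} are $O(e^{-\tau})$, with an implied constant independent of $N$.
\end{lem}

\begin{proof}
On the disk $|t-\frac32N|\le N+1$, the functions $M_{G_l}$ are bounded independently of $N$, while $B_N(t)$ and $\binom tk$ have modulus at most $C^N$. Let the $\gamma_{h,k,j}$ range over the integers between $0$ and $S^N$. For $|t-\frac32N|\le N$, Cauchy's inequalities give $|T_l(t)|\le(CS)^N$. This is at most $e^\tau$, since $S$ is large. Hence
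$$
T_l(t)=\sum_{i\ge0}a_{l,i}\Big(\frac{t-3N/2}{N}\Big)^i\qquad\text{with}\quad|a_{l,i}|\le e^\tau .
$$

Consider the real and imaginary parts of the $a_{l,i}$ with $l\le\kappa$ and $i<7\tau$. Dividing the range of each into intervals of length $e^{-\tau}$, we obtain at most
$$
(3e^{2\tau})^{2(\kappa+1)(7\tau+1)}\le\exp\big(40(\kappa+1)\tau^2\big)=S^{\delta DSN^2/2}
$$
boxes. There are more than $S^{bDN^2}$ choices for the $\gamma_{h,k,j}$, and $b\ge\delta S/2$. So two choices fall in the same box.

For their difference, $|a_{l,i}|\le2e^{-\tau}$ when $i<7\tau$, and $|a_{l,i}|\le2e^\tau$ for all $i$. Since $(3/4)^7<e^{-2}$, we get $|T_l(t)|\le16e^{-\tau}$ for $|t-\frac32N|\le\frac34N$. Cauchy's inequalities on the circles $|t-n|=1$ conclude the proof.
\end{proof}

\subsection{Completion of the proof}

Take $T$ as in Lemma~\ref{lem:siegel}. We apply Lemma~\ref{lem:arith} to the $G_l$, and Lemma~\ref{lem:deriv} to the polynomials $\binom{n+\eps}k$. This expresses the numbers \eqref{eq:forms} as $\K$-linear combinations of the entries of $Y(m),\ldots,Y^{(S)}(m)$, with coefficients of size at most $S^{CN}$.

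These entries need not belong to $W$, but the numbers \eqref{eq:forms} do. So we may replace the entries with their images under a fixed $\K$-linear projection onto $W$. Let $w_1,\ldots,w_e$ be a $\Q$-basis of $W$, where $e=D\dim_\K W$. The projection and the change of basis do not depend on $N$. Hence there is an integer $C_1$, depending only on $F$, $L$, $\alpha$ and $q$, such that the following holds for large $N$ with $H_N=S^{C_1N}$. After multiplication by a common positive integer at most $H_N$, the numbers \eqref{eq:forms} are $\Z$-linear combinations of the $w_h$ with coefficients bounded by $H_N$. They are then $O(H_Ne^{-\tau})$.

Assume that $\eta\sqrt{DS\log S}\ge(2e+3)C_1\log S$, that is, $e^{\tau}\ge H_N^{2e+3}$. Then Lemma~\ref{lem:dir} provides maps $\phi_N$ which vanish on the numbers \eqref{eq:forms} and tend to the inclusion $W\to\C$. For large $N$, Lemmas~\ref{lem:rigid} and~\ref{lem:zero} contradict each other. Therefore
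$$
\eta\sqrt{DS\log S}<(2e+3)C_1\log S\le5C_1D\,\dim_\K W\,\log S .
$$
This is the inequality of Proposition~\ref{prop:dim}, with $c_1=(\eta/5C_1)^2$ for large $S$.\qed

\section{Asymptotic behavior and proof of Theorem~\ref{theo:main}}\label{sec:asymp}

Let $\Gamma$ be the multiplicative group generated by the numbers $\frac{\sigma/\alpha}{|\sigma/\alpha|}$, $\sigma\in\Sigma$. We take for $q$ the order of its torsion subgroup. The $q$-th powers of elements of $\Gamma$ then form a torsion-free group.

Let $s$, $\K$ and $U$ be as in Theorem~\ref{theo:main}, and put $S=s-1$. Replacing $\K$ with $\K\K_0$, and $U$ with its span over this field, multiplies the left-hand side of \eqref{eq:hyp} by at most $[\K_0:\Q]$. So we may assume that $\K\supset\K_0$. By \eqref{eq:int}, $F_n^{[s]}(\alpha)\in U$ if and only if $I^{(S)}(n)\in U$. It is enough to treat each class $\calN=\{n_1+qk:k\ge0\}$, $1\le n_1\le q$.

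\medskip

\noindent{\bf Step 1:} Reduction to the zeros of a sequence.

Consider the $\K$-span of the $I^{(S)}(n)$ with $n\in\calN$, $n\ge n_0$. It is finite-dimensional by \eqref{eq:red}, so it is equal to a fixed space $W_\calN$ for all large $n_0$. If $c$ is small enough, Proposition~\ref{prop:dim} shows that $W_\calN\not\subset U+\K$. Choose a $\K$-linear map $\phi:\C\to\K$ which vanishes on $U$ but not on $W_\calN$, and put
$$
v_k=\phi\big(I^{(S)}(n_1+qk)\big).
$$
Infinitely many $v_k$ are non-zero, and $v_k=0$ whenever $I^{(S)}(n_1+qk)\in U$.

\medskip

\noindent{\bf Step 2:} The generating series.

Let $V_h(w)=\sum_{n\ge1}\phi(I^{(h)}(n))w^n$. By \eqref{eq:red}, its coefficients have conjugates and common denominators of at most geometric growth. Differentiate \eqref{eq:rec} $h$ times, put $t=n$, and apply $\phi$. With $\theta_w=w\frac d{dw}$, we find that
$$
\sum_{u=0}^\ell Q_u(-\theta_w)\big(w^{-u}V_h(w)\big)
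$$
is the sum of a rational function with poles in $\{0,1\}$ and a $\K[w,w^{-1}]$-linear combination of derivatives of $V_0,\ldots,V_{h-1}$. The non-zero finite singularities of the operator on the left are the points $\alpha/\xi$, where $\xi$ is a non-zero finite singularity of $L$. By induction on $h$, each $V_h$ is a $G$-function whose non-zero finite singularities lie in $\{\alpha/\sigma:\sigma\in\Sigma\}$.

Consequently $\sum_kv_kw^k$ is a non-polynomial $G$-function. Its radius of convergence is finite, and its singularities on the circle of convergence are among the points $(\alpha/\sigma)^q$. They are regular, with rational exponents. Singularity analysis (see \cite[Chapter VI]{FS} and \cite{FR0}) gives
\begin{equation}\label{eq:asymp}
v_k=\rho^{\,k}k^\beta(\log k)^\lambda\Big(\sum_{j=1}^Jc_j\zeta_j^k+o(1)\Big)\qquad(k\to\infty).
\end{equation}
Here $\rho>0$, $\beta\in\Q$, $\lambda\in\Z_{\ge0}$, $J\ge1$, and the $c_j$ are non-zero. The $\zeta_j$ are pairwise distinct numbers of the form $\big(\frac{\sigma/\alpha}{|\sigma/\alpha|}\big)^q$, where all the $\sigma\in\Sigma$ involved have the same modulus.

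\medskip

\noindent{\bf Step 3:} Conclusion.

Assume first that \eqref{eq:cond} holds. The quotient of two such $\sigma$ is then a torsion element of $\Gamma$, so $J=1$. By \eqref{eq:asymp}, $v_k\ne0$ for all large $k$.

In general, let $\mathbb T$ be the closure of the group generated by $(\zeta_1,\ldots,\zeta_J)$. Its character group is the group generated by the $\zeta_j$, which is torsion-free. So $\mathbb T$ is a connected compact torus, possibly reduced to a point. The coordinates $z_1,\ldots,z_J$ are distinct characters of $\mathbb T$. Hence $\sum_jc_jz_j$ is a non-zero real-analytic function on $\mathbb T$, and its zero set has Haar measure $0$.

By the Kronecker--Weyl theorem, the upper density of the set of $k$ such that $|\sum_jc_j\zeta_j^k|\le\eps$ tends to $0$ with $\eps$. By \eqref{eq:asymp}, the set of $k$ such that $v_k=0$ has density zero. This proves Theorem~\ref{theo:main}.\qed

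\section{Remark on the limits of the method}\label{sec:rem}

Theorem~\ref{theo:main} does not say that weight $s$ brings numbers independent of all those of lower weight. The proof works because the lower weights are visible in weight $s$. The simplest instance is $F(z)=-\log(1-z)$, for which partial fractions give
$$
n^{s+1}F_n^{[s]}(\alpha)\equiv n\alpha^n\Li_1(\alpha)-\sum_{t=1}^sn^t\,\Li_t(\alpha)\pmod{\Q(\alpha)}.
$$
Proposition~\ref{prop:psi} replaces this identity for an arbitrary non-rational $G$-function. It has no analogue when $F$ is rational, so we obtain nothing on an individual number $\Li_s(\alpha)$.

By \eqref{eq:red}, the conclusion of Theorem~\ref{theo:main} fails for some $U$ of dimension $O(s)$. Our range $\dim_\K U\ll\sqrt{s/\log s}$ has the same order as Fischler's bound for polylogarithms \cite{fischler}. Extending it to $\dim_\K U\ll s$ would imply that $\dim_\K\Phi_{\alpha,S}$ grows linearly, which we have not been able to prove.

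Finally, the exceptional set depends on the coefficients of hypothetical linear relations among the values. Even when it is finite, the proof gives no bound for its largest element.

\bigskip

\noindent {\em Key words and phrases.} $G$-functions, Irrationality, Mellin transform, Differential modules, Siegel's lemma, Singularity analysis.

\medskip

\noindent {\em 2020 Mathematics Subject Classification.} Primary 11J72, 11J91; Secondary 12H05, 33C20, 39A06.

\end{document}
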